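\documentclass[nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{times}
\usepackage[T1]{fontenc}
\newcommand{\Cas}{\mathcal{C}}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bx}{\mathbf{x}}
\begin{document}

\title{Restoring absolute locality in interacting theories with deformed Lorentz symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We construct a spacetime with absolutely coincident events for
deformed relativistic theories with an associative composition of momenta.
The construction is exact in the deformation scale and covers all planar
processes, with any number of vertices and loops. Worldlines are straight,
they meet wherever particles interact, and a change of observer moves the
whole process by one ordinary Poincar\'e transformation. The deformation
survives only in the mass shells, through the curvature of momentum space,
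which is of second order in the Planck length.
\end{abstract}

\maketitle

A speed law for photons of the form
\begin{equation}
v = 1-\ell\,p ,
\label{speed}
\end{equation}
with $|\ell|$ close to the Planck length, can hold for all inertial
observers only if boosts are deformed. This is the idea of doubly special
relativity (DSR)~\cite{dsr}. The most persistent objection to it is that a
momentum-dependent boost pulls apart worldlines which, for the original
observer, pass through one point~\cite{unruh,hossenfelder}, and the
consistency of the proposal is still being debated~\cite{lizhu}.

Amelino-Camelia, Matassa, Mercati and Rosati~\cite{taming} computed this
effect for free particles, to leading order in $\ell$ and in the rapidity
$\xi$, for a three-parameter family of boosts compatible with
(\ref{speed}). They found that a coincidence at the observer's origin
survives a boost, while one at a distance $L$ is split by about
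$\xi\ell Lp$, and they concluded that absolute coincidence must be given up.
Covariance of the worldlines has since been established for finite boosts in
1+1 dimensions~\cite{finite}, and the relative-locality
framework~\cite{principle} has supplied the interactions. In its best
studied realization, the $\kappa$-Poincar\'e model~\cite{gm,distant},
Gubitosi and Heefer~\cite{heefer} showed that chains of interactions in 1+1
dimensions are covariant under infinitesimal boosts. There too, different
observers attribute different amounts of nonlocality to the same vertex.

The work closest to ours is that of Carmona, Cort\'es and
Relancio~\cite{ccr1,ccr2}. They found noncommuting two-particle coordinates
in which a single collision is local for every observer, and they recognized
the role played in this by associativity of the composition of momenta. The
Poisson algebras that such multiparticle coordinates can form with the
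Lorentz generators were studied in Ref.~\cite{relancio}. But a spacetime
requires more than one local vertex. The same coordinates must serve all the
vertices of a process. A worldline must stay in place when other particles
move, decay or merge. And a change of observer must act on points,
regardless of which particle passes through them.

We show here that all these requirements can be met, in 3+1 dimensions and
to all orders in $\ell$. For the class of processes admitted in
Ref.~\cite{heefer}, an explicit and invertible change of variables extends
the objectivity that Ref.~\cite{taming} established at the origin to events
at any distance. The result applies to every associative composition law
satisfying the relativity principle stated below, and these include a
completion of each model of Ref.~\cite{taming}. It also shows that a single
number determines all the relations among masses and proper times that such
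a theory predicts.

We use units with $\hbar=1$ in which soft photons have unit speed. A particle
has momentum $p=(\Omega,\bPi)$ and conjugate coordinates $x=(t,\bx)$.
Products of four-component quantities are taken with the Minkowski metric
$\eta$, of signature $(+,-,-,-)$. In the general discussion all momenta,
including composed ones, lie in a fixed, sufficiently small neighborhood of
zero, on which no expansion is made. We shall lift this restriction for the
$\kappa$-Poincar\'e model. Distances are never restricted.

A theory is specified by a smooth Casimir $\Cas(p)=p\cdot p+O(p^3)$ and a
smooth associative composition law $\oplus$, with identity $0$ and inverse
$\ominus$. Associativity is needed if the total momentum of three particles
is to be conserved both when the first two merge and when the last two do.
Each particle has a constant momentum on the positive-energy shell
$\Cas(p)=m^2\ge0$, and follows a worldline
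\begin{equation}
x(\tau)=x(0)+\tau\,\partial\Cas/\partial p .
\label{free}
\end{equation}
Since $\oplus$ need not be commutative, the particles present at any stage
form an ordered list. A vertex replaces a block of consecutive particles by
another block, and leaves the remaining particles, the spectators,
untouched. If $Q_{\rm in}$ and $Q_{\rm out}$ are the composed momenta of the
two blocks, the action principle of Ref.~\cite{principle} requires
\begin{equation}
Q_{\rm in}=Q_{\rm out},\qquad
x_i=z\cdot\frac{\partial Q_{\rm in/out}}{\partial p_i}
\label{vertex}
\end{equation}
at the endpoints of the incoming and outgoing worldlines, with one
multiplier $z$ for each vertex. For $z\neq0$ these endpoints generally
differ from one another, which is relative locality.

By a \emph{process} we mean a finite sequence of lists connected by such
vertices, together with a solution of (\ref{free}) and (\ref{vertex}). Its
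diagram is planar and may contain any number of loops. Planarity concerns
only the order of composition, and not the directions of motion in space.
It is the usual selection rule, because diagrams in which that order is
simply switched violate conservation of the total momentum and boost
invariance~\cite{banburski,causality,heefer}. We shall return to changes of
order at the end.

For a list of $N$ particles we introduce the partial sums and the canonical
one-form,
\begin{equation}
h_k=p_1\oplus\dots\oplus p_k,\qquad
\theta=\sum_{k=1}^N x_k\cdot dp_k ,
\end{equation}
with $h_0=0$. We state the relativity principle without an ansatz for the
boosts. For every Lorentz matrix $\Lambda$ near the identity there must be
smooth maps $\Phi_N$ of lists of $N$ momenta, on or off shell, with
$\Phi_N(0)=0$ and with $\Phi_1$ having Jacobian $\Lambda$ at zero, such that

(i) $\Phi_N$ preserves the Casimir of each entry;

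(ii) applying $\Phi_N$ and then composing two adjacent entries gives the
same list as composing them and then applying $\Phi_{N-1}$.

\noindent
Each transformed momentum may depend on all the others. Coordinates
transform so as to preserve $\theta$, as they do under any generator linear
in the $x_k$. Translations leave the momenta fixed and add to $\theta$ the
differential of a function $F$ of the total momentum $h_N$.

These assumptions fix the geometry of momentum space. The link between DSR
and maximally symmetric momentum spaces is well known~\cite{desitter,ccr3},
and we derive the form of it that we need. Let
\begin{equation}
\Dis(h,h')=\Cas(\ominus h\oplus h') .
\end{equation}
The quadratic part of $\Dis(h,h+dh)$ is a Lorentzian metric $g$. By
associativity, $\Dis$ and $g$ are invariant under the left translations
$h\mapsto p\oplus h$. Denote by $\phi_q(h)$ the first entry of
$\Phi_2(h,\ominus h\oplus q)$. By (ii), in any list of total momentum $q$
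the partial sums with $0<k<N$ transform as $h_k\mapsto\phi_q(h_k)$.
Applying (i) to the middle entry of a list of three, and to both entries of
a list of two, we obtain
\begin{align}
\Dis(\phi_q h,\phi_q h')&=\Dis(h,h') ,\nonumber\\
\Cas(\phi_q h)&=\Cas(h) ,\label{three}\\
\Dis(\phi_q h,\Phi_1 q)&=\Dis(h,q) .\nonumber
\end{align}
The first equation makes $\phi_q$ an isometry of $g$, so its Jacobian is
invertible. Differentiate the second in $h$ at $h=0$, and the third at
$h=q$. Since zero is an isolated critical point of $\Cas$, the result is
$\phi_q(0)=0$ and $\phi_q(q)=\Phi_1(q)$. Differentiating these two
identities at $q=0$ shows that $\phi_0$ has Jacobian $\Lambda$ at zero.
The Riemann tensor of $g$ at zero is therefore Lorentz invariant, and hence
a multiple of
$\eta_{\mu\rho}\eta_{\nu\sigma}-\eta_{\mu\sigma}\eta_{\nu\rho}$.
By left invariance $g$ has constant curvature.

We can thus use Beltrami coordinates $y(h)=h+O(h^2)$, in which geodesics are
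straight lines and
\begin{equation}
g=w^2\,dy^2+Kw^4(y\cdot dy)^2,\quad w=(1-Ky^2)^{-1/2}.
\label{metric}
\end{equation}
The constant $K$ has the dimension of a squared length, and is positive for
de Sitter space. An isometry fixing zero is determined by its Jacobian
there, so it is a linear Lorentz transformation of $y$. In particular
$\Cas$ is a Lorentz-invariant function of $y$, by the second of
Eqs.~(\ref{three}). After relabeling the masses and rescaling $\tau$, which
changes no worldline, we may take $\Cas=2(w-1)/K$. Then
\begin{equation}
\Dis(y,y')=\frac{2}{K}\left[ww'(1-K\,y\cdot y')-1\right].
\label{twopoint}
\end{equation}
Indeed the two sides agree at $y=0$, and both are invariant under left
translations. For the right side this holds because $ww'(1-Ky\cdot y')$ is
the ambient scalar product of the points $(w,wy)$ and $(w',w'y')$ in the
standard embedding as a quadric, and is preserved by all isometries. At
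$K=0$ these formulas are read as limits, so that $\Dis=(y'-y)^2$.

Our construction rests on one identity. Define the linear map
\begin{equation}
S_y\,u=u-K\,(y\cdot u)\,y ,
\end{equation}
which is invertible, with determinant $w^{-2}$. From (\ref{twopoint}),
\[
\partial\Dis/\partial y'=2ww'\left[w'^2(1-Ky\cdot y')\,y'-y\right].
\]
Using $S_{y'}y'=y'/w'^2$ and $S_{y'}y=y-K(y\cdot y')y'$, and then the
symmetry of $\Dis$, we find
\begin{equation}
S_{y'}\frac{\partial\Dis}{\partial y'}=2ww'\,(y'-y)
=-\,S_{y}\frac{\partial\Dis}{\partial y}.
\label{key}
\end{equation}

Now take any list, with a point chosen on each of its worldlines. Since
$p_k=\ominus h_{k-1}\oplus h_k$, the variables $y_k=y(h_k)$ can replace the
momenta. Let $u_k$ be their conjugates, defined by
$\theta=\sum_k u_k\cdot dy_k$. We assign to the $k$th particle the momentum
and position
\begin{equation}
P_k=y_k-y_{k-1},\qquad X_k=\sum_{j=k}^{N}S_{y_j}u_j .
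\label{XP}
\end{equation}
This change of variables is invertible, with $y_k=P_1+\dots+P_k$ and
$u_k=S_{y_k}^{-1}(X_k-X_{k+1})$, where $X_{N+1}=0$. Each term of the sum in
(\ref{XP}) is a Snyder coordinate~\cite{snyder}, attached to a partial sum
instead of a particle. We borrow the picture of partial sums as the corners
of a polygon from the Poisson--Lie description of hyperbolic
polygons~\cite{kmt}, and the choice of Beltrami coordinates from the
projective invariance of statics~\cite{izmestiev}.

Consider first free motion. Sliding the $k$th point along its worldline by
$\Delta\tau$ adds $\Delta\tau\,d\Cas(p_k)=\Delta\tau\,d\Dis(y_{k-1},y_k)$
to $\theta$, so it changes only $u_k$ and, if $k>1$, $u_{k-1}$. The
positions $X_j$ with $j>k$ contain neither variable. Those with $j<k$
contain both, and the two changes cancel by (\ref{key}). Therefore
\begin{equation}
\Delta X_j=2\,\delta_{jk}\,w_{k-1}w_k\,P_k\,\Delta\tau .
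\label{straight}
\end{equation}
Each particle moves on a straight line parallel to its own $P_k$, and its
position is unaffected by the motion of the others.

Consider next a vertex, with the points of the participating particles
placed at their endpoints. The second of Eqs.~(\ref{vertex}) says that the
block contributes $z\cdot dQ$ to $\theta$. Both before and after the vertex,
$\theta$ is therefore the canonical form of one and the same shortened list,
in which the block is replaced by a single entry with momentum $Q$ and
coordinates $z$. By associativity, the partial sums of the shortened list
are those of the full list with the ones interior to the block omitted.
Comparing coefficients in $\theta=\sum u_j\cdot dy_j$, we see that $u_j=0$
for the omitted sums, and that the other $u_j$ are those of the shortened
list. So by (\ref{XP}) all incoming and outgoing particles have the same
$X$, namely that of the single entry, and each spectator has the same $X$
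and $P$ before and after. The sum of the $P_i$ over either block telescopes
to the $P$ of the single entry. In short,
\begin{equation}
X_i=X_{\rm vertex},\qquad \sum_{\rm in}P_i=\sum_{\rm out}P_i .
\label{local}
\end{equation}
Together with (\ref{straight}), this shows that within a given process $X$
depends only on the particle and on the point of its own worldline. The list
and the other points used to compute it do not matter.

The argument can be reversed. Suppose that we are given straight worldlines,
parallel to constant vectors $P_k$, which satisfy (\ref{local}) and the
positive-energy branch of
\begin{equation}
\Dis(y_{k-1},\,y_{k-1}+P_k)=m_k^2 .
\label{shell}
\end{equation}
Invert (\ref{XP}). By (\ref{straight}), sliding $X_k$ alone changes $x_k$
alone, according to (\ref{free}). At a vertex, equality of the $X_i$ makes
the interior $u_j$ vanish, so that $\theta$ is the form of a shortened list.
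That list has the same $X$ and $P$, and hence the same canonical variables,
on both sides of the vertex. This is (\ref{vertex}), with the spectators
untouched.

It remains to change observer. We have seen that $\Phi_N$ acts as
$y'_k=\hat\Lambda y_k$ for all $k$, where the Lorentz matrix $\hat\Lambda$
depends at most on $y_N$. Thus $dy'_k=\hat\Lambda(dy_k+\omega y_k)$, where
$\omega=\hat\Lambda^{-1}d\hat\Lambda$ is antisymmetric and involves only
$dy_N$. Allowing also for a translation, we impose
$\sum u'_k\cdot dy'_k=\sum u_k\cdot dy_k+dF(y_N)$. This gives
$u'_k=\hat\Lambda u_k+\delta_{kN}\,b$, with $b$ determined by
\begin{equation}
b\cdot dy'_N=dF-\sum_k u_k\cdot\omega y_k .
\end{equation}
The right side depends only on $y_N$ and on $J=\sum_k u_k\wedge y_k$. Both
are constant throughout a process. For $J$ this follows along worldlines
from the Lorentz invariance of $\Dis$, and at vertices from the comparison
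with the shortened list. Hence
\begin{equation}
P'_k=\hat\Lambda P_k,\qquad X'_k=\hat\Lambda X_k+a,\qquad a=S_{y'_N}b ,
\label{rigid}
\end{equation}
with the same $\hat\Lambda$ and $a$ for every point of every worldline. We
have proved the following.

\emph{For any associative composition law satisfying (i) and (ii), the map
(\ref{XP}) is a one-to-one correspondence between processes and networks of
straight worldlines in Minkowski space that have the same diagram, are
parallel to their momenta $P_k$, meet exactly at each vertex, conserve
$\sum P_k$ there, and obey the mass shells (\ref{shell}). Every change of
observer, composed of deformed boosts, rotations and translations, acts on
each network as a single ordinary Poincar\'e transformation. In particular,
coincidences are objective at any distance from the observer.}

The parameters of that Poincar\'e transformation may depend on the conserved
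total charges of the process, but this cannot separate two of its
worldlines. Note also that $P_k\to\Lambda P_k$, $X_k\to\Lambda X_k$, with a
constant $\Lambda$, always maps networks to networks. It defines finite
boosts of arbitrary processes in closed form.

Let us apply this to the speed law (\ref{speed}). The $\kappa$-Poincar\'e
model in the bicrossproduct basis~\cite{majid,gm} has
\begin{align}
p\oplus p'&=(\Omega+\Omega',\ \bPi+e^{\ell\Omega}\bPi') ,\nonumber\\
\Cas&=\frac{4}{\ell^2}\sinh^2\frac{\ell\Omega}{2}-e^{-\ell\Omega}\bPi^2 ,
\label{kappa}
\end{align}
and its photons have $|d\bx/dt|=1/(1+\ell|\bPi|)$. Here
$g=d\Omega^2-e^{-2\ell\Omega}d\bPi^2$ and $K=\ell^2$.
Equations~(\ref{metric}) and (\ref{twopoint}) hold with
$w=1+\ell^2\Cas/2$ and
\begin{equation}
wy^0=\frac{\sinh\ell\Omega}{\ell}-\frac{\ell}{2}e^{-\ell\Omega}\bPi^2,
\qquad w\mathbf{y}=e^{-\ell\Omega}\bPi .
\label{ykappa}
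\end{equation}
Each partial sum of physical momenta lies in the causal future, for $g$, of
the preceding one, and hence of zero. So it has $w\ge1$, and (\ref{XP}) is
defined at all energies. The inverse of (\ref{ykappa}) is
$e^{-\ell\Omega}=w(1-\ell y^0)$, $\bPi=\mathbf{y}/(1-\ell y^0)$. For
$\ell<0$ it is regular for all future-directed causal $y$ with
$\ell^2y^2<1$, so the result holds for every rapidity. For $\ell>0$ it holds
as long as the boosted partial sums have $\ell y^0<1$, that is, as long as
the momenta of the original description remain finite.

For one particle, the linear boost of $y$ is generated by
\[
\mathcal{N}_j=-t\Pi_j+x_j\Big(\Omega+\ell\Omega^2-\frac{\ell}{2}\bPi^2\Big)
+\ell\,(\bx\cdot\bPi)\,\Pi_j+O(\ell^2).
\]
This is the member $(\gamma,\alpha,\beta)=(0,0,-\tfrac12)$ of the family of
Ref.~\cite{taming}. To reach the others, put
$\alpha_0=\beta+\gamma+\tfrac12$ and substitute
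\[
\Omega\to\Omega+\ell\left[\gamma\Omega^2+(\beta+\tfrac12)\bPi^2\right],
\quad \bPi\to(1+\ell\alpha_0\Omega)\bPi
\]
at fixed $\theta$. To first order this yields the Casimir and boost labeled
$(\gamma,\alpha_0,\beta)$. Multiplying the boost generator by
$1-\ell(\alpha-\alpha_0)\Omega_{\rm tot}$, with $\Omega_{\rm tot}$ the
energy component of $h_N$, then gives any $\alpha$. The first step only
renames momenta, and the second only makes $\hat\Lambda$ depend on $y_N$.
Every model of Ref.~\cite{taming} therefore has an exact interacting
completion to which our result applies.

The first-order form of (\ref{XP}) shows where the nonlocality has gone. For
the model (\ref{kappa}) it reads
\begin{align}
X^0_k&=t_k-\ell\,\bx_k\cdot\sum_{i\le k}\bPi_i ,\label{firstorder}\\
\mathbf{X}_k&=\bx_k-\ell\,t_k\sum_{i<k}\bPi_i
+\ell\sum_{i\ge k}(\Omega_i\bx_i-t_i\bPi_i) .\nonumber
\end{align}
The corrections are of size $\ell Lp$. The splitting found in
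Ref.~\cite{taming} is a correct statement about the $x_k$. But away from the
origin it is equality of the $X_k$, and not of the $x_k$, that allows
particles to interact. At the origin the two notions agree, since all the
$x_k$ vanish exactly when all the $X_k$ do. Some dependence of $X_k$ on the
other particles was to be expected, because coordinates linear in $x_k$ with
coefficients depending on $p_k$ alone can make vertices local only for a
commutative composition law~\cite{ccr1}.

We now turn to what can be measured within a process. The proper time $s$
along a worldline is the length of $\Delta x$ in the inverse of the metric
$g$. For a particle at rest in the model (\ref{kappa}) it is the elapsed
$t$. Since $g^{-1}=w^{-2}S_y$ and $\partial\Cas/\partial y=2w^3y$,
\begin{equation}
s^2=4w^2y^2\,\Delta\tau^2=(4m^2+Km^4)\,\Delta\tau^2 .
\label{proper}
\end{equation}
Equations~(\ref{straight})--(\ref{shell}) and (\ref{proper}) refer to the
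original theory only through $K$. Hence \emph{two theories with the same $K$
have the same processes, on their common range of momenta, with the same
masses, the same invariant masses of blocks and the same proper times.} For
$K=0$ these are processes of special relativity. For the model
(\ref{kappa}) no relation among these quantities is sensitive to the sign of
$\ell$, so they cannot distinguish the subluminal from the superluminal
version of (\ref{speed}). That the first-order terms of a relativistic
composition law can be generated by a change of momentum variables was
observed in Ref.~\cite{ccr4}. The present statement is exact and includes
the spacetime structure.

Proper times can be read directly from the network. Associate with a partial
sum $y$ the constant Lorentzian metric
\begin{equation}
\eta_y(V,V)=(1-Ky^2)V^2+K(y\cdot V)^2 ,
\end{equation}
which is $w^{-4}g$ at $y$. For $P=y'-y$ we have
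\[
w^2w'^2\,\eta_y(P,P)=\Dis+K\Dis^2/4 ,
\]
because both sides are equal to $[w^2w'^2(1-Ky\cdot y')^2-1]/K$. The same
holds with $\eta_{y'}$. By (\ref{straight}) and (\ref{proper}), the
displacement $V=\Delta X_k$ then satisfies
\begin{equation}
\eta_{y_{k-1}}(V,V)=\eta_{y_k}(V,V)=s^2 .
\label{length}
\end{equation}
A bounded face of the diagram corresponds to a partial sum $y_*$ that
appears at one vertex and disappears at a later one. The particles
immediately to its left and to its right form two chains joining these
vertices. By (\ref{local}) and (\ref{length}) they make a closed polygon in
the flat metric $\eta_{y_*}$, with future-directed causal sides whose
lengths are the proper times. This complements Chen's finding that
orientable $\kappa$-Poincar\'e loops are flat~\cite{chen}.

As an example take the model of a gamma-ray burst introduced by Freidel and
Smolin, who computed its delay to first order~\cite{freidel}. With the
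particles ordered as source, photons, detector, the source emits two photons
a proper time $s_S$ apart, and the detector absorbs them a proper time $s_D$
apart. The face gives $V_S+V_2=V_1+V_D$, with $V_1$ and $V_2$ null and
future directed, so that
\[
\eta_{y_*}(V_D-V_S,V_D-V_S)=-2\,\eta_{y_*}(V_1,V_2)\le0 .
\]
If the source and the detector are at relative rest during those intervals,
so that $V_S$ and $V_D$ are parallel, then $V_D-V_S$ is timelike or zero. It
must therefore be zero, and $s_D=s_S$. Photons emitted together, with
$V_S=0$, arrive together for any motion of the detector, at all energies and
to all orders. In canonical coordinates this is a cancellation. The photon
has speed $1-\ell p$, but by (\ref{vertex}) its worldline ends at
$(1-\ell p)L$ when it is absorbed by a detector at rest at $L$. The delays
of Refs.~\cite{distant,delays} are different quantities, defined through the
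coordinates that translated observers assign to the photons.

The curvature, on the other hand, is measurable. For $K=\ell^2$ define the
rest energy $\mu$ by $\cosh\ell\mu=1+\ell^2m^2/2$. Let particle 0 decay into
1 and 2, and let 2 later emit a particle 3 which catches up with 1. The
triangular face gives $s_3^2=s_1^2+s_2^2-2s_1s_2\cosh\vartheta$, so three
clocks determine the relative rapidity $\vartheta$ of 1 and 2 in the metric
$g$ at $y_*$. Move $y_*$ to zero by an isometry. Its two neighbors become
$-n_1\tanh(\ell\mu_1)/\ell$ and $n_2\tanh(\ell\mu_2)/\ell$, where $n_1$ and
$n_2$ are unit vectors with $n_1\cdot n_2=\cosh\vartheta$. Then
(\ref{twopoint}) gives
\begin{equation}
\cosh\vartheta=\frac{\cosh\ell\mu_0-\cosh\ell\mu_1\cosh\ell\mu_2}
{\sinh\ell\mu_1\,\sinh\ell\mu_2}.
\end{equation}
This differs at order $\ell^2$ from the special-relativistic value
$(\mu_0^2-\mu_1^2-\mu_2^2)/(2\mu_1\mu_2)$. No continuous relabeling of the
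masses removes the difference. Both formulas make the masses additive at
$\vartheta=0$, so the relabeling would have to be linear. The deformation of
the mass shells (\ref{shell}) is thus physical, although locality is
absolute.

Finally, particles that are not adjacent in the list can interact only if
the theory is supplemented by a covariant rule for reordering them, of the
kind studied for quantum states by Young and Zegers~\cite{young}. Here we
obtain a bound instead of exact locality. To exchange particles $k$ and
$k+1$, at chosen points of their worldlines, replace $y_k$ by its image
$\tilde y_k$ under the geodesic reflection through the midpoint of $y_{k-1}$
and $y_{k+1}$, and keep $\theta$ fixed. The reflection is an isometry that
swaps $y_{k-1}$ and $y_{k+1}$, so the rule swaps the two masses. It commutes
with all isometries and involves only $K$. Equation~(\ref{rigid}) and the
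equivalence of theories with equal $K$ therefore continue to hold.

The other particles are not disturbed by the exchange. For a constant vector
$e$, the quantity $e\cdot X_j$ is the value of $\theta$ on the displacement
$\delta y_i=S_{y_i}e$ of the sums with $i\ge j$. By (\ref{key}) this
displacement is an infinitesimal isometry, and for $j\ne k,k+1$ it moves
either all or none of the three points involved. It thus commutes with the
rule, and $X_j$ is unchanged. For the exchanged pair, let $E$ bound the
components of the three partial sums, with $\epsilon=|K|E^2\ll1$. The
reflection is analytic in $K$ and in the momenta, so
$\tilde y_k=y_{k-1}+y_{k+1}-y_k+R$, where by dimensional analysis the first
derivatives of $R$ are $O(\epsilon)$. Since $R$ vanishes when $P_k$ or
$P_{k+1}$ does, each particle keeps its momentum up to a relative error
$O(\epsilon)$. Preservation of $\theta$ gives $\tilde u_k=-u_k$ and
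$\tilde u_{k+1}=u_{k+1}+u_k$, up to $O(\epsilon|u_k|)$. Hence
\begin{equation}
\tilde X_{k+1}=X_k+O(\epsilon L),\qquad \tilde X_k=X_{k+1}+O(\epsilon L),
\end{equation}
where $L$ bounds the components of $X_k-X_{k+1}$. Each reordering thus
displaces a worldline by at most an amount of order $\ell^2E^2L$, with no
term linear in $\ell$. For $E\sim1$~GeV and a travel time of $10^{17}$~s
this is of order $10^{-13}$~m, while the splitting estimated in
Ref.~\cite{taming} for the same values and $\xi\sim10^{-4}$ is about
$100$~m. This estimate, unlike the exact results for the model
(\ref{kappa}), does not apply to lists with macroscopic total energy.

Our analysis concerns classical spinless particles without gravity, and it
says nothing about nonassociative composition laws. For $K\neq0$ the $X_k$,
like Snyder's coordinates, have nonvanishing Poisson brackets, so a quantum
theory may well limit the sharpness of events. At the classical level,
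however, a Planck-scale deformation of Lorentz symmetry can have measurable
consequences while all observers agree on which events coincide.

\end{document}
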